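# Takagi's prime ℚ-Fano threefolds of codimension four: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takagi constructed 31 families of quasi-smooth prime ℚ-Fano threefolds of codimension four as complete intersections in two key varieties. His proof uses computer algebra. We give a proof that can be checked by hand. One topological argument proves primality for all the families. Quasi-smoothness needs only one special K3 surface per family, and we choose it to project onto a simple hypersurface or complete intersection in most cases.

## 1. The theorem

We work over ℂ. The affine key varieties $\Sigma=\Sigma^{13}_{\mathbb A}\subset\mathbb A^{17}$ and $\Pi=\Pi^{14}_{\mathbb A}\subset\mathbb A^{18}$ are recalled in §2. Tables 1 and 2 reproduce the data of [T], numbered as in the Graded Ring Database.

In a basket, $n_a$ denotes a point $\frac1n(1,a,-a)$, whose *index* is $n$. We abbreviate $n_1$ to $n$. Exponents are multiplicities. The last column is used in §6.

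**Table 1: $K=\Sigma$.** The weights of $(s_{11},s_{12},s_{22},s_{13},s_{23})$ are $(2,2,2,1,1)$ in rows marked †, and $(4,3,2,2,1)$ otherwise.

| No. | $p$ | $v$ | $q$ | $r$ | $u$ | $t$ | $\mathbb P_X$ | basket | $\sigma,\tau$ |
|---|---|---|---|---|---|---|---|---|---|
|360|7,8,9|6|6,5,4|7|8|5,4,3|1,4,5,6,7²,8,9|4²,6,7₂|6,2|
|393|6,7,8|5|6,5,4|7|9|5,4,3|1,4,5²,6,7,8,9|2,5,5₂,9₄|6,2|
|569|5,6,7|3|5,4,3|6|9|6,5,4|1,3,4,5²,6,7,9|3²,5₂,9₄|6,1|
|574|5,6,7|5|5,4,3|6|7|4,3,2|1,3,4,5²,6,7²|3,5,5₂,7₃|6,1|
|642|4,5,6|3|6,5,4|7|11|5,4,3|1,3,4²,5,6,7,11|2,3,4,11₄|6,1|
|644|4,5,6|4|6,5,4|7|10|4,3,2|1,3,4²,5,6,7,10|2,4²,10₃|6,1|
|1091|6,7,8|5|6,5,4|7|9|5,4,3|1,2,5,6,7²,8,9|2²,7,9₂|7,5|
|1181|3,4,5|2|6,5,4|7|12|5,4,3|1,2,3,4,5²,7,12|2,4,12₅|7,4|
|1185|4,5,6|2|4,3,2|5|8|6,5,4|1,2,3,4,5²,6,8|2³,5,8₃|7,4|
|1186|4,5,6|3|4,3,2|5|7|5,4,3|1,2,3,4,5²,6,7|2²,3,5,7₂|7,4|
|1218|4,5,6|5|4,3,2|5|5|3,2,1|1,2,3,4,5³,6|2²,5,5₂²|7,4|
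|1253†|4,4,5|3|4,4,3|5|7|3,3,2|1,2,3,4²,5²,7|2²,4²,7₂|7,4|
|1413†|4,4,5|3|3,3,2|4|5|3,3,2|1,2,3²,4²,5²|2²,3²,4,5₂|7,3|
|2422|2,3,4|3|4,3,2|5|7|3,2,1|1,2²,3²,4,5,7|2⁴,3,7₂|8,6|
|4850|4,5,6|1|6,5,4|7|13|7,6,5|1²,4,5,6²,7,13|2,13₆|3,1|
|4938|3,4,5|1|5,4,3|6|11|6,5,4|1²,3,4,5²,6,11|3,11₅|3,0|
|5202|2,3,4|1|4,3,2|5|9|5,4,3|1²,2,3,4²,5,9|2²,9₄|4,2|
|5859|1,2,3|2|4,3,2|5|8|3,2,1|1²,2²,3²,5,8|2²,8₃|5,3|
|5866†|2,2,3|1|3,3,2|4|7|3,3,2|1²,2²,3²,4,7|2³,7₃|5,3|
|6860†|2,2,3|1|2,2,1|3|5|3,3,2|1²,2³,3²,5|2⁴,5₂|6,5|
|6865†|2,2,3|2|2,2,1|3|4|2,2,1|1²,2³,3²,4|2⁵,4|6,5|
|11004|1,2,3|1|3,2,1|4|7|4,3,2|1³,2,3²,4,7|7₃|2,0|
|16227†|1,1,2|1|2,2,1|3|5|2,2,1|1⁴,2²,3,5|5₂|2,1|

**Table 2: $K=\Pi$, or $K=\Pi\times\mathbb A^1$ in the first four rows.** The extra coordinate has weight 1. The weights of $(t_1,t_2,s_1,s_2,s_3)$ are $(2,3,d+1,d+2,d+3)$. Those of
$$(p_2,p_1,u_1;\ p_4,p_3,u_2;\ t_{123},t_{124},t_{125},t_{126},t_{135},t_{136},t_{245})$$
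are $(d-3,d-2,d-1;\ d-1,d,d+1;\ 6,4,5,3,6,4,2)$ in the first five rows, and $(d-1,d,d+1;\ d,d+1,d+2;\ 4,3,3,2,3,2,1)$ in the last three.

| No. | $d$ | $\mathbb P_X$ | basket | $\sigma,\tau$ |
|---|---|---|---|---|
|308|7|1,5,6²,7,8,9,10|2,3,5₂,6²|6,2|
|501|7|1,3,6,7,8²,9,10|2,3⁴,8|6,1|
|512|6|1,3,5,6,7²,8,9|3³,5₂,7|6,1|
|550|5|1,3,4,5,6²,7,8|2,3³,4,6|6,1|
|872|4|1,3²,4,5²,6,7|3⁵,5|6,0|
|577|4|1,3,4,5²,6²,7|2,3³,5²|6,1|
|878|3|1,3²,4²,5²,6|3⁴,4²|6,0|
|1766|2|1,2,3³,4²,5|2²,3⁵|7,2|

Fix a row, with $K\subset\mathbb A^N$. Delete the eight weights of $\mathbb P_X$ from the $N$ weights of $\mathbb A^N$, and call the remaining ones $a_1,\dots,a_{N-8}$. These are the degrees of the sections listed in [T].

**Theorem** (Takagi [T, Theorem 1]). *Let $X$ be the intersection of the weighted projectivization of $K$ with general hypersurfaces of degrees $a_1,\dots,a_{N-8}$.*

1. *$X\subset\mathbb P_X$ is a quasi-smooth prime ℚ-Fano threefold, anticanonically embedded of codimension four. Precisely, $X$ is terminal, its homogeneous coordinate ring is Gorenstein, $\omega_X=\mathcal O_X(-1)$, and $\operatorname{Cl}X=\mathbb Z[-K_X]$. Its weights, basket and Hilbert numerator are those of the database entry.*
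2. *A general $T\in|-K_X|$ is a quasi-smooth K3 surface with only Du Val singularities of type A. Moreover $\operatorname{Sing}T=\operatorname{Sing}X$, and $T$ has type $\frac1n(a,-a)$ where $X$ has type $\frac1n(1,a,-a)$.*

### Previous work

Brown–Kerber–Reid [BKR] and Taylor [Ta] constructed threefolds with many of these numerical data by unprojection, without establishing primality. The theorem first appeared in [T1, T2], and the best proof I know is that of [T].

That proof studies the general K3 section, or curve section, of each family using Magma and Mathematica. It verifies quasi-smoothness and finds every singular point. For primality it also verifies, family by family, that a certain divisor is irreducible. The computations are supplied in full for three families. It relies on earlier results on the key varieties: their factoriality, singular loci and free resolutions. The recent paper [T3] treats special members of seven families by reduction to [T] or by the same method.

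### What is new

The theorem is Takagi's. The proof below simplifies his in three ways.

* **Primality needs no case analysis.** It follows from quasi-smoothness, because $K_{\rm reg}$ is 2-connected.
* **No computer is needed.** For 24 families, a special K3 section reduces the problem to one or two short equations. The other seven need Bertini's theorem and a few triangular minors. All 31 checks are written out.
* **No free resolution is needed, and points of index 2 and 3 need not be located.** Riemann–Roch counts them.

The only property of the key varieties that we quote is the unprojection result on which their construction rests.

**Fact** ([T1, §2], [T2, §3]). *The nine equations of $\Sigma$, and those of $\Pi$, define Gorenstein schemes of pure codimension four.*

It is proved there for $\Sigma^{14}_{\mathbb A}$ and $\Pi^{15}_{\mathbb A}$, which contain $\Sigma\times\mathbb C^*$ and $\Pi\times\mathbb C^*$ as open subsets.

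Passing from $T$ to $X$ is also a step in [T]. Our projections reverse the unprojections of Reid, Papadakis and Taylor. The hypersurface $F$ below appears in [T2, T3], and our notation for it is suggested by Takagi's use of cubic Jordan algebras.

## 2. The key varieties

### Equations of Σ

The coordinates are three-vectors $p,q,t$, scalars $v$ (Takagi's $p_4$), $r,u$, and a symmetric matrix $S=(s_{ij})$ with $s_{33}=1$. Put $y=Sp+vt$ and $w=q\times t$, and let $S^\dagger$ be the adjugate. The equations are
$$F_1=p\cdot q,\qquad (F_2,F_3,F_4)=rp+q\times y,\qquad F_5=p\cdot y,$$
$$(F_6,F_7,F_8)=up-rw+q\times Sw,\qquad F_9=uv+r^2+q\cdot S^\dagger q .$$
We also use the consequence
$$F_{10}:=t\cdot(F_6,F_7,F_8)=u\,p\cdot t-w\cdot Sw.$$
Thus
$$p=0\quad\Longrightarrow\quad vw=0,\quad w\cdot Sw=0. \tag{1}$$
Where $p_i\ne0$, the equations $F_{1+i}$ and $F_{5+i}$ solve for $r$ and $u$. Where $u\neq0$, the equations $F_6,\dots,F_9$ solve for $p$ and $v$.

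### Equations of Π

Let $E$ be the cubic algebra with basis $1,\theta,\theta^2$ and relation $\theta^3+t_1\theta=t_2$. Put $m=\theta^2+t_1$ and
$$x=u_1-p_1\theta-p_2\theta^2,\qquad y=u_2-p_3\theta-p_4\theta^2,\qquad s=s_1m+s_2\theta+s_3,$$
$$e=t_{123}\theta+t_{125}m,\qquad f=t_{124}\theta+t_{126}m,\qquad g=ex+fy .$$
The norm is $\mathrm N(x)=xx^\#$, where
$$x^\#=(p_1^2+t_1p_2^2+p_2u_1)m+(t_2p_2^2+p_1u_1)\theta+(u_1^2+t_1p_2u_1-t_2p_1p_2).$$
Write $x\times y=(x+y)^\#-x^\#-y^\#$ and $[x,y]=\det(1,x,y)$.

Takagi's equations are $G_1,\dots,G_9$ [T, §A.2]. The first six are the coefficients of $\mathcal A=G_1m+G_3\theta+G_5$ and $\mathcal B=G_2m+G_4\theta+G_6$, where
$$\begin{aligned}\mathcal A&=sx-y^\#-t_{245}\,x\times y-t_{136}x^\#+[x,g]-[x,y]f,\\ \mathcal B&=sy+t_{245}y^\#+t_{136}\,x\times y+t_{135}x^\#+[y,g]+[x,y]e.\end{aligned}$$
Write $\mathrm N(\lambda x+y)=\sum \mathrm N_i\lambda^i$. Cramer's rule for the four vectors $1,x,y,g$ shows that $x\mathcal B-y\mathcal A$ is a scalar:
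$$x\mathcal B-y\mathcal A=F:=\mathrm N_0+t_{245}\mathrm N_1+t_{136}\mathrm N_2+t_{135}\mathrm N_3+\det(x,y,g). \tag{2}$$
Let $D$ be the locus where $x$ and $y$ both vanish at some root of the cubic. Off $D$ they generate the unit ideal of $E$, so $\mathcal A=\mathcal B=0$ solves for $s$.

We need $G_7,G_8,G_9$ only on the subspace
$$t_1=t_{124}=t_{125}=t_{126}=t_{136}=t_{245}=0. \tag{3}$$
There we write $t=t_2$, $a=t_{123}$, $c=t_{135}$, and the nine equations are
$$\begin{aligned}
G_1&=u_1s_1-p_1s_2-p_2s_3-p_3^2-p_4u_2,\\
G_2&=u_2s_1-p_3s_2-p_4s_3+c(p_1^2+p_2u_1),\\
G_3&=u_1s_2-p_1s_3-tp_2s_1-tp_4^2-p_3u_2,\\
G_4&=u_2s_2-p_3s_3-tp_4s_1+a(p_1p_4-p_2p_3)+c(tp_2^2+p_1u_1),\\
G_5&=u_1s_3-tp_1s_1-tp_2s_2+a(p_1^2+p_2u_1)+tp_3p_4-u_2^2,\\
G_6&=u_2s_3-tp_3s_1-tp_4s_2+a(p_1p_3+p_4u_1)+c(u_1^2-tp_1p_2),\\
G_7&=s_1s_3-s_2^2+a(p_2s_1+p_4^2)+c(p_2u_2+p_4u_1-p_1p_3),\\
G_8&=s_2s_3-ts_1^2+a(p_1s_1+p_3p_4)+c(p_1u_2+p_3u_1-tp_2p_4),\\
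G_9&=s_3^2-ts_1s_2+a(u_1s_1-p_3^2)+c(u_1u_2+tp_2p_3+tp_1p_4).
\end{aligned}$$

**Notation.** The symbol $\langle i,j,\dots\mid z,z',\dots\rangle$ denotes the Jacobian minor of equations number $i,j,\dots$ with respect to $z,z',\dots$. The *$z$-point* is the orbit on which only the coordinate $z$ is nonzero.

**Lemma 1.** *$K$ is a normal variety with the following properties.*

(a) *$K_{\rm reg}$ is 2-connected.*

(b) *$\omega_K\cong\mathcal O_K(\kappa-\text{sum of the weights of }\mathbb A^N)$, where $\kappa=\deg(F_1F_5\,ru)$ for $\Sigma$ and $\kappa=\deg(F\,s_1s_2s_3)$ for $\Pi$.*

(c) *$\operatorname{Sing}K$ has codimension at least four.*

*Proof.* The factor $\mathbb A^1$ is harmless. In each case we find an open $U\subset K$ with complement of codimension at least two. Eliminating $r,u$, or $s$, embeds $U$ as a closed subscheme of a smooth irreducible complete intersection $W$ of the same dimension, so $U=W$. Moreover $W$ is an affine-space bundle over the complement of a subset of codimension at least two in an affine space.

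This gives normality by Serre's criterion. It gives (a), because removing complex codimension two from a manifold does not change $\pi_0,\pi_1,\pi_2$. It gives (b) by adjunction on $W$.

*The case Σ.* Take $U=\{p\ne0\}$ and $W=\{F_1=F_5=0,\ p\neq0\}$. For fixed $(p,v)$, the equation $F_1$ is linear in $q$ and $F_5$ is affine-linear in $(S,t)$. So $W$ is an affine-space bundle over $\mathbb A^4$ minus the lines $\{p=0\}$ and $\{p_1=p_2=v=0\}$. By (1) and $F_9$, the set $\Sigma\cap\{p=0\}$ has dimension at most 11.

A singular point has $p=0$ and $u=0$. Impose the five equations $S=\operatorname{diag}(0,0,1)$. Then $r=0$, and $(v,q,t)$ lies in one of the irreducible fivefolds $\{w=0\}$ and $\{v=w_3=0\}$. Each contains a smooth point of $\Sigma$ (unlisted coordinates are zero):

* $\langle1,3,4,9\mid p_1,p_3,t_2,u\rangle\ne0$ at $v=q_1=1$;
* $\langle1,3,7,9\mid p_1,p_3,r,s_{22}\rangle\neq0$ at $q_1=t_3=1$.

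Since $\operatorname{Sing}\Sigma$ is a cone, its dimension is at most $4+5$.

*The case Π.* Take $U=\Pi\setminus D$ and $W=\{F=0\}\setminus D$. The polynomial $F$ is affine-linear in the seven $t_{ijk}$. Let $Z\subset\mathbb A^8$ be the set of $(t_1,t_2,x,y)$ where their coefficients all vanish. It contains $D$. It has codimension at least two, since the irreducible polynomial $\mathrm N_3=\mathrm N(x)$ does not divide $\mathrm N_1$. On $Z\setminus D$ we have $F=\mathrm N_0\ne0$, since $\mathrm N(\lambda x+y)$ vanishes identically in $\lambda$ only on $D$. So $W$ is an affine-space bundle over $\mathbb A^8\setminus Z$.

To bound the cones $\Pi\cap D$ and $\operatorname{Sing}\Pi$, impose eight equations: (3), $a=0$ and $c=t$.

For fixed $t\ne0$ we have $E=\mathbb C^3$, and the equations read $sx=y^\#$, $sy=-cx^\#$, $s^\#=-cxy$. Rescale $x$ and $s$ to make $c=-1$. In the coordinates of $\mathbb C^3$ the equations become the $2\times2$ minors of
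$$\begin{pmatrix}s_{(1)}&y_{(3)}&x_{(2)}\\x_{(3)}&s_{(2)}&y_{(1)}\\y_{(2)}&x_{(1)}&s_{(3)}\end{pmatrix}.$$
This fivefold is smooth away from zero and meets $D$ in dimension three.

For $t=0$, a point of $\Pi\cap D$ has $u_1=u_2=s_3=s_2=p_3=0$, leaving the four coordinates $s_1,p_1,p_2,p_4$. A nonzero such point with $p_2=p_4=0$ is smooth on $\Pi$. Indeed, use $\langle1,2,7,8\mid u_1,u_2,s_3,t\rangle$ if $s_1\neq0$, and $\langle1,2,3,5\mid s_2,c,s_3,a\rangle$ otherwise. So the singular points here have dimension at most two.

Hence $\dim(\Pi\cap D)\le4+8$ and $\dim\operatorname{Sing}\Pi\le2+8$. ∎

In every row of the tables, the weights of $\mathbb P_X$ add up to $\kappa+1$.

## 3. One surface is enough

Give $\mathbb A^8$ the weights of $\mathbb P_X$. Let $x_0$ be a coordinate of weight one, and put $\mathbb A^7=\{x_0=0\}$. A *substitution* is a graded map $\psi:\mathbb A^7\to\mathbb A^N$. Call it *good* if the nine substituted equations have Jacobian rank at least four at every nonzero solution.

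Every component of $\psi^{-1}(K)$ has codimension at most four. So a good $\psi$ defines a quasi-smooth surface $T_\psi$. From now on, points are counted as $\mathbb C^*$-orbits.

**Proposition 2.** *Suppose a good substitution $\psi$ exists. Then the theorem holds, apart from the identification of the basket and Hilbert numerator. The points of type $n_a$ on $X$ correspond to the points of $T_\psi$ with stabilizer $\mu_n$ and transverse weights $(a,-a)$.*

*Proof.* **Quasi-smoothness.** Goodness is an open condition, because weighted projective space is proper. So a general graded map $\phi:\mathbb A^8\to\mathbb A^N$ is good on $\mathbb A^7$. Put $\hat X=\phi^{-1}(K)$ and $\hat T=\hat X\cap\mathbb A^7$. Both are smooth of codimension four along $\hat T\setminus0$.

On $\{x_0=1\}\cong\mathbb A^7$, varying the coefficients of the pure powers of $x_0$ translates $\phi$ arbitrarily. By generic transversality, $\phi$ is transverse there to $K_{\rm reg}$. It also misses $\operatorname{Sing}K$, which has codimension at least eight in $\mathbb A^N$. Thus $\hat X\setminus0$ is smooth and maps into $K_{\rm reg}$.

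A general $\phi$ has injective linear part. It is therefore a closed embedding, with image cut out by forms $f_j$ of the degrees $a_j$. By openness, the general complete intersection $X$ and its general section $T$ of degree one are quasi-smooth.

**Singularities.** The cones $\hat X$ and $\hat T$ are Gorenstein with isolated singularities, hence normal and irreducible. Lemma 1(b) gives $\omega_{\hat X}\cong\mathcal O(-1)$ and $\omega_{\hat T}\cong\mathcal O$.

The nine equations have no linear terms, so no coordinate of $\mathbb A^7$ vanishes identically on $\hat T$. The seven weights have greatest common divisor one, so $\mathbb C^*$ acts faithfully on $\hat T$. A stabilizer $\mu_n$ therefore acts faithfully on the tangent plane transverse to the orbit. It preserves a volume form, so its weights are $(a,-a)$ with $\gcd(a,n)=1$.

On $X$, the coordinate $x_0$ supplies a third weight 1, and points with $x_0\neq0$ have trivial stabilizer. This proves the statements about singularities. The actions are free in codimension one, so $\omega_X=\mathcal O_X(-1)$ and $\omega_T=\mathcal O_T$. As the cones are Cohen–Macaulay, $H^1(\mathcal O_X)=H^1(\mathcal O_T)=0$, and the forms of degree one cut out all of $|-K_X|$.

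**Primality.** We use the Lefschetz theorem with large fibres of Goresky and MacPherson [GM, Part II, §1.1], in the following case.

> Let $M$ be a smooth connected variety of dimension $k$. Let $\pi:M\to\mathbb P^l$ be an algebraic map, not necessarily proper, whose nonempty fibres have dimension one. Let $H$ be a linear subspace of codimension $c$, and $H_\delta$ its $\delta$-neighbourhood. For small $\delta$, the map $\pi_i(\pi^{-1}H_\delta)\to\pi_i(M)$ is bijective for $i<k-c-1$.

Take $M=K_{\rm reg}$. Define $\pi$ by powers, all of one degree, of the coordinates and of the $f_j$. Let $H$ be the subspace where the powers of the $f_j$ vanish. Then $\pi^{-1}H=\hat X\setminus0$ and $k-c=4$. By Lemma 1(a), $\pi^{-1}H_\delta$ is 2-connected.

The space $(K\setminus0)/\mathbb R_{>0}$ is compact. Hence, for small $\delta$, the set $\pi^{-1}H_\delta$ lies in an $\mathbb R_{>0}$-invariant tubular neighbourhood of $\hat X\setminus0$. So $\hat X\setminus0$ is a retract of $\pi^{-1}H_\delta$, and is 2-connected.

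It stays 2-connected after we remove the finitely many non-free orbits. What remains is the $\mathbb C^*$-bundle of $\mathcal O(-1)$ over $X_{\rm reg}$. Therefore
$$\pi_1(X_{\rm reg})=1,\qquad H^2(X_{\rm reg},\mathbb Z)=\mathbb Z\,c_1(\mathcal O(1)).$$
So any Weil divisor differs from a multiple of $K_X$ by a divisor $L$ with zero class on $X_{\rm reg}$. Since $X$ has isolated quotient singularities, $L$ is ℚ-Cartier and has zero class in $H^2(X,\mathbb Q)$. Since $H^1(\mathcal O_X)=0$, it is torsion. Since $X_{\rm reg}$ is simply connected, $L\sim0$.

**Comparison with $T_\psi$.** Over the connected set of good substitutions, the links $(\psi^{-1}(K)\setminus0)/\mathbb R_{>0}$ form a smooth proper family with a circle action. By the equivariant Ehresmann theorem, the stabilizers and their transverse weights are constant in this family. ∎

In §§4–5 we give a good substitution for each row and list its points of index at least four. When a nonzero $4\times4$ minor is known, the transverse weights are read from the three coordinates not used in it. A point of index 4 or 6 has only one possible type.

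## 4. Good substitutions for Σ

We always take $S=\operatorname{diag}(s_{11},s_{22},1)$, so
$$F_5=p_3^2+s_{11}p_1^2+s_{22}p_2^2+v\,p\cdot t.$$
Except for No. 360, the coordinates of $\mathbb A^7$ are $p_1,p_2,p_3,v,u$ and two more. At the $u$-point, $\langle6,7,8,9\mid p_1,p_2,p_3,v\rangle=u^4$. So this point is quasi-smooth, and the two remaining coordinates give its type. It is the last entry of the basket in Table 1.

### 4.1. Seventeen families in which $r$ is a coordinate

Use the coordinates $p_1,p_2,p_3,v,z,r,u$. Take $q$ from Table 3. Let $s_{11},s_{22},t_1,t_2,t_3$ be general forms in $p,v,z$.

**Table 3.**

| No. | wt $z$ | $q$ | monomials of $F_5$ | base points | test value of $t$ | $w$ on $p=0$ |
|---|---|---|---|---|---|---|
|642|4|$v^2,p_2,z$|$p_1^3$|none|$0,z,v$|$-z^2,-v^3,v^2z$|
|644|3|$z^2,p_2,v$|$p_1^3$|none|$v,z,0$|$-vz,v^2,z^3$|
|1091|2|$p_1,v,z^2$|$p_1v^2,\ p_2^2z$|$p_2$|$v,z^2,0$|$-z^4,vz^2,-v^2$|
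|1181|5|$p_1^2,z,v^2$|$p_1^2p_2,\ p_2^2v$|$p_2$|$z,v^2,0$|$-v^4,v^2z,-z^2$|
|1185|3|$p_1,z,v$|$p_1^3,\ p_2^2v$|$p_2$|$z^2+v^3,0,v^2$|$v^2z,vt_1,-zt_1$|
|1186|2|$p_1,v,z$|$p_1^3,\ p_2^2z$|$p_2$|$vz,z^2,v$|$v^2-z^3,vz^2,-v^2z$|
|1253|2|$p_2,z^2,v$|$p_i^2z,\ p_iv^2\ (i=1,2)$|$p_1,p_2$|$v,0,z$|$z^3,v^2,-vz^2$|
|2422|2|$p_1^2,v,z$|$p_1^4,\ p_2^2z$|$p_2$|$v,z,0$|$-z^2,vz,-v^2$|
|4850|6|$z,p_2,v^4$|$p_1^3$|none|$v^7,z,0$|$-v^4z,v^{11},z^2$|
|4938|5|$z,p_2,v^3$|$p_1^2p_2,\ p_1v^7$|$p_1$|$v^6,z,0$|$-v^3z,v^9,z^2$|
|5202|4|$z,p_2,v^2$|$p_1^4$|none|$v^5,z,0$|$-v^2z,v^7,z^2$|
|5859|3|$p_1^4,z,v$|$p_1^6,\ p_2^3$|none|$z,v,0$|$-v^2,vz,-z^2$|
|5866|3|$z,p_3,v^2$|$p_1^3,\ p_2^3$|none|$v^3,z,0$|$-v^2z,v^5,z^2$|
|6860|2|$z,p_2,v$|$p_1^3$|none|$0,v^3,z$|$-v^4,-z^2,v^3z$|
|6865|1|$v,p_2,z$|$p_1^3$|none|$z^2,v,0$|$-vz,z^3,v^2$|
|11004|3|$z,p_2,v$|$p_1^6$|none|$v^4,z,0$|$-vz,v^5,z^2$|
|16227|2|$z,p_2^2,v$|$p_1^4$|none|$v^2,z,0$|$-vz,v^3,z^2$|

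*Points with $p\ne0$.* Here $r,u$ are eliminated, so we need only $dF_1\wedge dF_5\ne0$ on $F_1=F_5=0$ in $\mathbb P(p,v,z)$. The trinomial $F_1=p\cdot q$ has at most one singular point. The form $F_5$ is general in a linear system containing $p_3^2$ and the listed monomials. Setting these and $F_1$ to zero leaves only the listed coordinate points.

Away from these points Bertini's theorem applies, and a general $F_5$ avoids the singular point of $F_1$. At each listed point, $dF_1$ is the differential of one coordinate, and a listed monomial puts the differential of a different coordinate into $dF_5$.

*Points with $p=0$.* We claim that (1) forces $v=z=0$. Then $F_9$ gives $r=0$, and only the $u$-point remains. The claim is an open condition on $(S,t)$, so it suffices to check it for the test value of $t$. The displayed $w$ vanishes only at $v=z=0$, so (1) gives $v=0$. At the $z$-point exactly one component $w_i$ is nonzero. In each row $s_{ii}$ can be taken to be a power of $z$ (recall $s_{33}=1$), and then $w\cdot Sw\ne0$ there.

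*Index at least four.* Apart from the $u$-point, the weights allow only the $p_i$-points and the following lines:

* the $(p_3,z)$-line, where $F_5=p_3^2$;
* the $(p_1,p_2)$-line of No. 1253, where $F_1=p_1p_2$;
* the $(p_1,z)$-line of No. 642, where $F_1=0$ and $F_5=p_1^2s_{11}$;
* the $(p_1,v)$-line of No. 644, where $F_1=0$ and $F_5=p_1(p_1s_{11}+vt_1)$.

The last two give one and two points of type 4. All other such points are the listed base points of weight at least four. They have types $7;\ 4;\ 5;\ 5;\ 4,4$ for Nos. 1091, 1181, 1185, 1186, 1253 respectively.

### 4.2. The other six families

Use the coordinates $p_1,p_2,p_3,v,u$ and the two variables $z_k$, of weight $k$, shown below. For No. 360, use $r$ in place of $u$. Put $t_3=0$ and take $q$ as shown. Every other entry stands for a general linear combination of the listed monomials.

| No. | $q$ | $s_{11}$ | $s_{22}$ | $t_1$ | $t_2$ | last form |
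|---|---|---|---|---|---|---|
|393|$(p_1,z_5,z_4)$|$z_4$|0|$v,z_5$|$z_4$|$r:\ p_2$|
|569|$(z_5,z_4,v)$|$z_4$|0|$v^2$|$z_5$|$r:\ p_2,v^2$|
|574|$(v,z_4,z_3)$|$z_4$|0|$z_4$|$z_3$|$r:\ p_2,z_3^2$|
|1218|$(p_1,z_3,z_2)$|$p_1,z_2^2$|$z_2$|$z_3$|$z_2$|$r:\ p_2,v$|
|1413|$(v,z_3,z_2)$|$z_2$|$z_2$|$z_3$|$v$|$r:\ p_1,p_2,z_2^2$|
|360|$(v,z_5,z_4)$|$z_4$|0|$z_5$|$z_4$|$u:\ p_2,z_4^2$|

With $y_i=s_{ii}p_i+vt_i$, we have $w=(-q_3t_2,\ q_3t_1,\ q_1t_2-q_2t_1)$ and
$$F_2=rp_1+q_2p_3-q_3y_2,\quad F_3=rp_2+q_3y_1-q_1p_3,\quad F_4=rp_3+q_1y_2-q_2y_1.$$
By $F_5$, the condition $p_1=p_2=0$ implies $p=0$.

Inside $T_\psi\cap\{p\ne0\}$, let $B$ be the set where all monomials of $F_5$ vanish. Let $B'$ be the set where all monomials of the last form vanish.

The hypersurface $F_1=0$ is smooth on each chart $p_i\ne0$. Apply Bertini first to $F_5$, and then to the equation $p_ir+\cdots$ or $p_iu+\cdots$ that contains the last form. This gives rank four off $B\cup B'$. The index there divides both $\deg F_5$ and the degree of the last form, so it is at most two. It remains to treat $B$, $B'$ and $\{p=0\}$.

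**The locus $p=v=0$.** For No. 569, the equations $F_9,F_{10}$ are nonzero multiples of $z_4^3,z_5^4$, leaving the $u$-point. In the other rows put $h=q_2^2+s_{22}q_3^2$. Then
$$F_9=r^2+s_{11}h,\qquad -F_{10}=s_{11}w_1^2+t_1^2h.$$
If $q_3=0$, then $q_2=r=0$, leaving at most the $u$-point. Suppose $q_3\ne0$.

* For Nos. 393 and 1218, $r=0$ and $s_{11}w_1\ne0$, so there is no solution.
* For Nos. 574 and 1413, $F_{10}$ has finitely many zeros in $(q_2:q_3)$. At these $F_9\neq0$, because $r$ is a general multiple of $q_3^2$.
* For No. 360 there are finitely many solutions, all of index one. They do not depend on the coefficient of $z_4^2$ in $u$. The minor $\langle6,7,8,9\mid p_1,p_2,p_3,v\rangle$ has degree four in that coefficient, so it is nonzero in general.

From now on $(p,v)\ne0$, so $p=0$ implies $w=0$. In the first five rows one of $F_6,\dots,F_9$ supplies $du$, so a nonzero $3\times3$ minor of $F_1,\dots,F_5$ suffices. Each minor named below is, after reordering, triangular with nonzero diagonal.

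**No. 393.**

* On $B'$, $F_1$ gives $p_1p_3z_4\ne0$, so the index is at most two. On $p_2=0$ we have $\langle1,2\mid z_4,z_5\rangle=p_3^2$, and Bertini applies to $F_5$ because of the monomial $z_4p_1^2$.
* On $B\setminus B'$ we have $p_3=z_4y_1=0$, so $F_3=rp_2\ne0$. This set is empty.
* On $p=0$ we get $z_4=z_5t_1=0$. At $z_5=0$ use $\langle3,4,5\mid z_4,z_5,p_1\rangle$; the type is $5_2$. At $t_1=0$ use $\langle1,2,4\mid p_2,p_3,z_5\rangle$; the type is $5$.

**No. 569.**

* On $B'$, the equations $F_1,F_4,F_5$ give $z_5=z_4=p_3=0$. Use $\langle1,2,5\mid z_5,p_2,z_4\rangle$; the type is $5_2$.
* On $B\setminus B'$, $p_1\neq0$ would give $z_4=v=0$, and then $p_2=0$ by $F_2$. So $p_1=0$. Then $F_1$ gives $z_4=0$, and $F_3$ gives $v\neq0$, whence $z_5=0$. Now $F_3$ is a general quadratic in $p_2,v^2$. At its two zeros, of index three, use $\langle1,3,5\mid p_3,p_2,z_5\rangle$.
* On $p=0$ there is no point, since $w_2$ is a nonzero multiple of $v^3$.

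**No. 574.**

* On $B'$, the equations $F_1,F_4,F_5$ give $v=z_4=p_3=0$. Use $\langle1,2,5\mid v,p_2,z_4\rangle$; the type is $5_2$.
* On $B\setminus B'$ we have $p_3=p_1z_4=0$, so $F_1$ gives $z_4=0$. Then $F_4$ gives $vz_3=0$, and $F_2,F_3$ give $r=0$. Hence $p_2z_3\ne0$ and $v=0$. The index divides three. Use $\langle1,3,5\mid p_3,p_2,v\rangle$.
* On $p=0$ we get $z_3=z_4=0$. Use $\langle1,3,4\mid p_1,p_3,z_3\rangle$; the type is $5$.

**No. 1218.**

* On $B'$, $F_1$ gives $p_3z_2\ne0$, so the index is at most two and the point is not in $B$. Thus $dF_1,dF_5$ are independent. Neither involves $dz_3$, whereas $dF_2$ does.
* On $B$ we have $p_1=p_3=z_2=0$, and $F_1,F_3$ give $z_3=r=0$. This is one point. Use $\langle1,3,5\mid z_3,v,z_2\rangle$; the type is $5$.
* On $p=0$ we get $z_2=z_3=0$ and $r\ne0$. Use $\langle2,3,4\mid p_1,p_2,p_3\rangle$; the type is $5_2$.

**No. 1413.** Here $B'$ is empty.

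* On $B$ we have $p_3=z_2=0$, and $F_2,F_3$ give $r=0$. So $p_1p_2\ne0$, whence $v=0$, and $F_1$ gives $z_3=0$. This is one point. Use $\langle1,2,5\mid v,p_2,z_2\rangle$; the type is $4$.
* On $p=0$ we get $z_2=0$ and $vt_2=z_3t_1$. These are two points of index three. Use $\langle1,3,4\mid p_1,p_3,z_3\rangle$.

**No. 360.**

* On $B'$, the equations $F_1,F_{10},F_5,F_9$ give $v=z_5=p_3=r=0$. Use $\langle1,2,5,6\mid v,r,z_4,p_2\rangle$; the type is $7_2$.
* On $B\setminus B'$, suppose $z_4=0$. Then $F_3,F_9,F_1$ give $r=v=z_5=0$, and $F_7=up_2\neq0$, a contradiction. So $z_4\ne0$, whence $p_1=v=0$, and $F_1,F_3$ give $z_5=r=0$. Now $F_{10}/z_4$ is a general quadratic in $p_2,z_4^2$. At its two zeros, of type $4$, use $\langle1,3,5,10\mid p_3,r,v,p_2\rangle$.
* On $p=0$ we get the $v$-point. Use $\langle1,3,4,9\mid p_1,p_3,z_4,p_2\rangle$; the type is $6$.

## 5. Good substitutions for Π

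We impose (3) and set the cone coordinate, if there is one, to zero. Then $\theta^3=t$ and
$$F=\mathrm N(y)+c\,\mathrm N(x)+a\det(x,y,\theta x),\qquad \mathrm N(x)=u_1^3-tp_1^3-t^2p_2^3-3tp_1p_2u_1 .$$

### 5.1. Seven families that project to a hypersurface

Use the coordinates $t,z,u_1,u_2,s_1,s_2,s_3$, with $z$ of weight $d$. The constants $\alpha,\gamma$ are general.

| No. | $p_1,p_2,p_3,p_4$ | $a$ | $c$ | $F$ |
|---|---|---|---|---|
|512|$0,t,z,0$|0|$z+t^2$|$u_2^3+(z+t^2)u_1^3-t(z^3+t^4z+t^6)$|
|550|$t,0,z,0$|0|$u_2+t^2$|$(u_2+t^2)u_1^3-tz^3+(u_2^3-t^4u_2-t^6)$|
|878|$z,0,0,t$|0|$z$|$u_2^3+zu_1^3-t(t^4+z^4)$|
|1766|$z,0,t,0$|$z^2$|$u_1$|$u_2^3-z^4u_2+u_1^4-t^4$|
|501|$0,0,z,t^2$|$\alpha t^2$|$\gamma u_1$|$\mathrm N(y)+\alpha t^4u_1^2+\gamma u_1^4$|
|872|$0,0,z,t$|$\alpha t^2$|$\gamma u_1^2$|$\mathrm N(y)+\alpha t^3u_1^2+\gamma u_1^5$|
|577|$z,t,0,0$|$\alpha z$|$\gamma t$|$u_2^3-\alpha zu_2(z^2+tu_1)+\gamma t\,\mathrm N(x)$|

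If $t=z=u_1=u_2=0$, then $G_9,G_7$ leave only the $s_1$-point. There $\langle1,2,7,8\mid u_1,u_2,s_3,t\rangle\ne0$, and the type is $d+1$. Every other point of $T_\psi$ maps to
$$Y=\{F=0\}\subset\mathbb P(t,z,u_1,u_2).$$

*Over a quasi-smooth point of $Y$, the rank is at least four.* Indeed, (2) gives $dF=x\,d\mathcal B-y\,d\mathcal A$ on $T_\psi$. At a point of $D$, evaluating this at the common root of $x$ and $y$ would give $dF=0$. So the point is off $D$. There $\mathcal A,\mathcal B$ have rank three in $s$, and $dF$ supplies a fourth independent differential.

*In the first four rows $Y$ is quasi-smooth.* This is clear for No. 1766. In the other three, $F=\ell_1\xi^3+\ell_2\eta^3+h$, where $\xi,\eta$ are coordinates and $\ell_1\ell_2h$ is a squarefree form in the other two coordinates. At a singular point, $\ell_1\xi=\ell_2\eta=h=0$. If the other two coordinates are not both zero, then $\ell_1\ell_2\ne0$, so $\xi=\eta=0$ and $dF=dh\neq0$. If both are zero, $dF\ne0$ by inspection.

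*In the last three rows $Y$ has one exceptional point.* For Nos. 501 and 872, Bertini confines the singularities to those of the curve $u_1=\mathrm N(y)=0$. For No. 577 it confines them to those of $u_2=t\,\mathrm N(x)=0$. At the points of these curves with $t=0$, one has $dF=-z^3dt$, respectively $dF=\gamma u_1^3dt-\alpha z^3du_2$, and this is nonzero.

On $t=1$ the curve is $\xi^3-z^3-1-3z\xi=0$, with $\xi=u_2$, respectively $\xi=u_1$. Its three singular points form one $\mu_3$-orbit, represented by $z=1$, $\xi=-1$. Over this point:

* for Nos. 501 and 872, $G_2=-(s_1+s_2+s_3)$ and $G_7=s_1s_3-s_2^2+\alpha$;
* for No. 577, $G_1=-(s_1+s_2+s_3)$ and $G_7=s_1s_3-s_2^2+\alpha s_1$.

Each pair defines a smooth conic, so has rank two in $s$. The equations $G_1,G_3$, respectively $G_2,G_4$, have zero $s$-derivatives there. Their minors are $\langle1,3\mid z,u_2\rangle=3$ and $\langle2,4\mid z,u_1\rangle=3\gamma^2$. So the rank is four. These points have index one.

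*Index at least four.* Apart from the $s_1$-point, such a point lies over a coordinate point of $Y\setminus D$. The $z$-point is in $D$, and the $u_2$-point is not on $Y$. The $u_1$-point is on $Y$ exactly for Nos. 512, 550, 878, 577. Its types are $5_2,\ 4,\ 4,\ 5$ respectively.

### 5.2. No. 308

Use the coordinates $p_1,p_3,p_4,u_1,u_2,s_2,s_3$. With $\alpha,\lambda$ general, put
$$t=p_2=0,\qquad a=\alpha p_4,\qquad c=\alpha u_1,\qquad s_1=\lambda u_2.$$

Where $u_2\ne0$ we are off $D$. Bertini applies first to the pencil $F=u_2^3+\alpha(\cdots)$, and then to the equation $s_1=\lambda u_2$ on it. The index is at most two, since $F\ne0$ at the $u_2$-point.

Suppose $u_2=0$ and $u_1\ne0$. Then $G_5,G_3$ solve for $s_3,s_2$, after which
$$G_6/\alpha=p_1p_3p_4+p_4^2u_1+u_1^3,\qquad G_1=\alpha p_4p_1^4/u_1^2-p_3^2.$$
In particular $p_4\neq0$. If $p_1\ne0$, the first hypersurface is smooth, Bertini applies to the second, and the index is one. If $p_1=0$, we get $p_3=0$ and $p_4=\pm iu_1$. These are two points of type $6$; use $\langle1,3,5,6\mid u_2,s_2,s_3,p_4\rangle$.

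Finally suppose $u_1=u_2=0$. The equations $G_5,G_7,G_1,G_9$ read
$$p_4p_1^2=0,\qquad s_2^2=\alpha p_4^3,\qquad p_3^2=-p_1s_2,\qquad s_3^2=\alpha p_4p_3^2.$$
They leave two points. At the $p_1$-point use $\langle1,2,3,5\mid s_2,u_1,s_3,p_4\rangle$; the type is $5_2$. At the point on the $(p_4,s_2)$-line, of index three, use $\langle1,2,3,7\mid p_1,p_3,u_1,s_2\rangle$.

## 6. The numerical data

Every row now has a good substitution, so Proposition 2 applies. The points of index at least four found in §§4–5 are exactly those in Tables 1 and 2.

Write each singular point as $\frac1n(1,-1,b)$ with $0<b\le n/2$. Thus type $n_a$ has $ab\equiv\pm1\pmod n$. Put $h_j=h^0(T,\mathcal O(j))$. Reid's orbifold Riemann–Roch formula [R, ABR] gives, for $j\ge1$,
$$h_j=2+\frac{j^2}{2}(-K_X)^3-\sum\frac{\overline{jb}\,(n-\overline{jb})}{2n}, \tag{4}$$
where the bar denotes the residue modulo $n$. Computing $h_2-4h_1$ and $h_3-9h_1$ gives two identities, also used by Chen and Chen [CC]:
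$$\sigma:=\sum b=6-4h_1+h_2,\qquad \tau:=\sum\max(0,3b-n)=2-3h_1+3h_2-h_3 .$$

For $j\le3$, $h_j$ is the number of monomials of degree $j$ on $\mathbb A^7$. The only exception is No. 16227, where the cubic equation $F_1$ lowers $h_3$ by one. This gives the last columns of Tables 1 and 2.

A point of index two contributes $(1,1)$ to $(\sigma,\tau)$, and a point of index three contributes $(1,0)$. So the numbers of these points are determined by $(\sigma,\tau)$ and the points of higher index. Each tabulated basket has the tabulated $(\sigma,\tau)$, and is therefore the basket of $X$. For example, in No. 308 the points $5_2,6,6$ contribute $(4,1)$ out of $(6,2)$. This leaves one point of index two and one of index three.

Finally, by (4), the genus and the basket determine the Hilbert series of $X$. This is how the series of a database entry is defined. The genus and the ambient weights are those of the entry by construction, so the Hilbert numerators agree. This completes the proof of the theorem. ∎
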